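\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=35mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{topsep=3pt,itemsep=2pt}
\setlist[enumerate]{leftmargin=10mm}
\setlist[itemize]{leftmargin=8mm}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Fl}{\mathbb F_\ell}
\newcommand{\pres}[1]{\langle #1\rangle}
\newcommand{\Tp}{T^{+}}

\title{Finite Chains of Two-Complexes from Four Commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bartholdi and Mikhailov showed that a two-complex has a connected acyclic regular
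cover exactly when it begins arbitrarily long chains of two-complexes whose
inclusions vanish on $\pi_2$. They obtain the chains by relative hyperbolization of
three-dimensional complexes. We give a short elementary proof of their theorem, in
which the chains come from iterating one explicit rule that trades a commutator
relator for four others. The chains consist of finite complexes whenever the
initial complex is finite and the deck group is finitely presented.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Whitehead's question \cite{Whitehead} is whether the vanishing of $\pi_2$ passes
from a two-complex to its subcomplexes. One way to look for a counterexample is to
start from a two-complex $K_0$ with $\pi_2(K_0)\ne0$ and to enlarge it repeatedly,
each time killing the second homotopy group of the previous stage. If this could go
on for ever, the union would be aspherical. Bartholdi and Mikhailov \cite{BM}
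determined when it can go on for any prescribed finite number of steps. The purpose
of this paper is to give a simpler proof of their result.

\begin{maintheorem}
Let $K$ be a two-complex. The following two conditions are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For each $n\ge1$ there exist two-complexes
$K=K_0\subsetneq K_1\subsetneq\cdots\subsetneq K_n$ such that all the maps
$\pi_2(K_i)\to\pi_2(K_{i+1})$ are zero.
\item Some connected regular cover of $K$ is acyclic.
\end{enumerate}
If $K$ is finite and the cover in~\textup{(2)} has a finitely presented deck group,
in particular if $K$ is finite and acyclic, then \textup{(1)} holds with finite $K_i$.
\end{maintheorem}

The finiteness assertion is stated in \cite{BM} for acyclic $K$. It applies, for
instance, to the presentation complex of
$\mathrm{SL}(2,5)=\pres{x,y\mid x^2yx^{-1}y,\ xy^4xy^{-1}}$, which is acyclic and
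not aspherical \cite[Corollary~B]{BM}.

Our construction rests on the following observation, valid in any group. Put
$z=[a,b]$ and $h=[p,q]z$. Then
\begin{equation}\label{eq:key}
[p,h]=[q,h]=[a,wh]=[b,wh]=1\quad\Longrightarrow\quad[z,w]=1 .
\end{equation}
Indeed, by the first two relations $h$ commutes with $z=[p,q]^{-1}h$, and by the
last two so does $wh$.

\subsection*{Previous work}
Mikhailov \cite{Mikhailov} found a chain of length two starting from a
non-aspherical complex, using a product of free groups and two HNN extensions. The
only earlier proof of Theorem~A known to us is the one in \cite{BM}. For the relation
between acyclic covers and embeddings in aspherical two-complexes, see Adams
\cite{Adams} and, recently, Ivanov \cite{Ivanov}.

We take from \cite{BM} the scheme that lengthens a chain. An operation $T$ turns
generators into commutators without creating new generators of $\pi_2$, and a
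Cockcroft extension $\Tp$ then kills the old fundamental group. The difficulty is to
find such operations. In \cite{BM} every relator is first corrected to a surface
relator, of uncontrolled genus. It is then replaced by the spine of a truncated
three-dimensional cube complex, which is analysed by CAT(0) geometry. Here all
relators have the form $[z,w]$ with $z$ a generator, and each is replaced by the four
relators in~\eqref{eq:key}, which again have this form. Amalgamated products and a
few $4\times4$ matrices suffice for the analysis. Moreover $K$ takes no part in the
induction: it is inserted at the end, by perturbing the relators.

The implication (1)$\Rightarrow$(2) is included for completeness. Its proof is a
condensed form of the one in \cite{BM}, and its last step goes back to Adams
\cite{Adams} and Strebel \cite{Strebel}. Lemma~\ref{lem:glue} is the argument behind
Whitehead's classical theorem on aspherical unions; see \cite{ScottWall}.
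Lemma~\ref{lem:cosets} is a version of a known fact about multilinear commutators;
see Detomi, Morigi and Shumyatsky \cite{DMS}. All of these are proved below, and no
result of \cite{BM} is assumed.

\subsection*{Outline of the proof}
\begin{itemize}
\item \textbf{(1)$\Rightarrow$(2)} (Section~\ref{sec:necessity}). A limit of the
kernels of $\pi_1K\to\pi_1K_i$ defines a cover with no second homology modulo any
prime. A minimal normal subgroup with this property is perfect.
\item \textbf{(2)$\Rightarrow$(1)} (Sections~\ref{sec:transfer}--\ref{sec:lifts}).
Let $N$ be the fundamental group of the acyclic cover. Section~\ref{sec:transfer}
reduces the problem to finding a chain of presentations whose relators can be
perturbed, by conjugates of elements of $N$, so as to kill $N$.
Section~\ref{sec:chain} produces chains by iterating~\eqref{eq:key}.
Section~\ref{sec:lifts} uses~\eqref{eq:key} again to find the perturbation.
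\end{itemize}

\subsection*{Conventions}
Complexes are connected CW-complexes, based at a vertex and not necessarily finite. A
\emph{two-complex} is one of dimension at most $2$. We use the same letter for a
presentation and for its complex. Relators form an indexed family, so repetitions
count, and $P\subset P'$ means that $P$ is a subpresentation of $P'$. Changing the
attaching maps of $2$-cells by homotopies within the rest of the complex gives a
homotopy equivalence relative to that rest \cite[Prop.~0.18]{Hatcher}. In particular,
introducing or eliminating a generator together with a relator that defines it is a
homotopy equivalence. We write $F(Y)$ for the free group on $Y$, and
$[u,v]=uvu^{-1}v^{-1}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Regular covers}
For $M\trianglelefteq\pi_1X$ let $X_M=\widetilde X/M$ be the corresponding cover. By
the Hurewicz theorem, $\pi_2(X)=H_2(\widetilde X)$. Given a homomorphism
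$\pi_1X\to\Pi$, we write $H_*(X;\Z\Pi)$ for the homology of
$\Z\Pi\otimes_{\Z[\pi_1X]}C_*(\widetilde X)$. If the homomorphism has kernel $M$, then
$\Z\Pi$ is free over $\Z[\pi_1X/M]$, and therefore
\begin{equation}\label{eq:induced}
H_*(X;\Z\Pi)=\Z\Pi\otimes_{\Z[\pi_1X/M]}H_*(X_M).
\end{equation}

\subsection{Generating maps}
Call a map $f\colon X\to W$ \emph{generating} if $f_*\pi_2(X)$ generates $\pi_2(W)$ as
a $\Z[\pi_1W]$-module. Homotopy equivalences are generating, and so are composites of
generating maps. If $f$ is generating and $gf$ is zero on $\pi_2$, then so is $g$.

\begin{lemma}\label{lem:glue}
Let $A\subset X$ be complexes and $f\colon A\to B$ a cellular map. Suppose that
$\pi_2(B)=0$ and that $\pi_1A$ injects into both $\pi_1X$ and $\pi_1B$. Then the map
$X\to W=X\cup_fB$ is injective on $\pi_1$ and generating.
\end{lemma}
\begin{proof}
The group $\Pi=\pi_1W$ is the amalgamated product $\pi_1X*_{\pi_1A}\pi_1B$, in which
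the factors embed \cite[Ch.~IV, \S2]{LyndonSchupp}. Consider the Mayer--Vietoris
sequence
\[
H_2(X;\Z\Pi)\oplus H_2(B;\Z\Pi)\to\pi_2(W)\to H_1(A;\Z\Pi).
\]
By~\eqref{eq:induced} with $M=1$, the terms involving $A$ and $B$ vanish, and the
module $H_2(X;\Z\Pi)$ is generated by $\pi_2(X)$.
\end{proof}

\subsection{Cockcroft presentations}
A two-complex $X$ is called \emph{Cockcroft} when the Hurewicz map
$\pi_2(X)\to H_2(X)$ vanishes. We need two standard facts.

\begin{lemma}\label{lem:cockcroft}\
\begin{enumerate}[label=\textup{(\alph*)}]
\item A map $X\to W$ that is trivial on $\pi_1$, with $X$ Cockcroft, is zero on $\pi_2$.
\item Let $P=\pres{Y\mid R}$. Suppose that for each $\rho\in R$ some homomorphism from
$F(Y)$ to a group sends $\rho$ to a central element of infinite order and kills all the
other relators. Then $P$ is Cockcroft.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The map lifts to $\widetilde W$, so $\pi_2(X)\to\pi_2(W)=H_2(\widetilde W)$ factors
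through the Hurewicz map of $X$.

(b) An element of $\pi_2(P)$ is represented by an identity
$\prod_ig_i\rho_i^{\varepsilon_i}g_i^{-1}=1$ in $F(Y)$, with $\rho_i\in R$ and
$\varepsilon_i=\pm1$, and its Hurewicz image is the cellular chain
$\sum_i\varepsilon_i\rho_i$ \cite{BrownHuebschmann}. Applying the homomorphism for
$\rho$ to the identity shows that $\rho$ has coefficient zero in this chain.
\end{proof}

\section{Proof of \texorpdfstring{$(1)\Rightarrow(2)$}{(1) implies (2)}}\label{sec:necessity}

Assume~(1) and put $G=\pi_1K$. In this section $c$ denotes a cellular chain of
$\widetilde K$ with coefficients in $\Fl$, for some prime $\ell$, and $c_M$ is its image
in $K_M$. Call $M\trianglelefteq G$ \emph{good} if $H_2(K_M;\Fl)=0$ for all $\ell$.
Equivalently, $(\partial c)_M=0$ implies $c_M=0$ for every $2$-chain $c$. Since $c$ has
finite support and $G$ permutes the cells freely,
\begin{equation}\label{eq:local}
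\text{whether $c_M=0$ depends only on $M\cap E_c$, for some finite set $E_c\subset G$.}
\end{equation}

\begin{lemma}\label{lem:good}
There is a minimal good subgroup.
\end{lemma}
\begin{proof}
For each $n$ choose complexes $K_0^n\subset\dots\subset K_n^n$ as in~(1), and let
$M(i,n)$ be the kernel of $G\to\pi_1K_i^n$. Then $K_{M(i,n)}$ is the base component of
the preimage of $K$ in $\widetilde{K_i^n}$. For $i<n$, the map
$\widetilde{K_i^n}\to\widetilde{K_{i+1}^n}$ vanishes on
$H_2(-;\Fl)=\pi_2\otimes\Fl$. As there are no $3$-cells, it sends every $2$-cycle to the
zero chain. So for every $2$-chain $c$,
\begin{equation}\label{eq:step}
(\partial c)_{M(i,n)}=0\quad\Longrightarrow\quad c_{M(i+1,n)}=0 .
\end{equation}

Let ``almost all $n$'' refer to a fixed non-principal ultrafilter. Let $M(i)$ consist of
the elements that lie in $M(i,n)$ for almost all $n$. These normal subgroups increase
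with $i$, and we claim that their union $M$ is good. Suppose $(\partial c)_M=0$.
By~\eqref{eq:local}, $\partial c$ vanishes modulo some $M(i)$, hence modulo $M(i,n)$ for
almost all $n$. By~\eqref{eq:step} and~\eqref{eq:local}, $c$ vanishes modulo $M(i+1)$,
hence modulo $M$.

The intersection of a nonempty totally ordered family of good subgroups is good, because
on the finite set $E_c\cup E_{\partial c}$ it agrees with a member of the family. Now
apply Zorn's lemma.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
Let $N$ be a minimal good subgroup. By universal coefficients, the free abelian group
$H_2(K_N)$ is zero and $A=H_1(K_N)=N/[N,N]$ is torsion-free. Thus $\Fl[A]$ is a
commutative domain. The second boundary map of $K_{[N,N]}$ modulo $\ell$ is a matrix
over this ring, with one row for each $2$-cell of $K_N$, and its augmentation is the
boundary matrix of $K_N$. Any finite set of rows is independent after augmentation, so
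it has a nonzero maximal minor, so it is independent over $\Fl[A]$. Hence $[N,N]$ is
good. By minimality $A=0$, and $K_N$ is acyclic.
\end{proof}

\section{Reduction to a chain of presentations}\label{sec:transfer}

\begin{definition}
Let $N\trianglelefteq G$. A presentation $\pres{Y\mid R}$ \emph{can kill $N$} if there
are elements $\hat\rho\in G*F(Y)$, for $\rho\in R$, such that $\hat\rho$ and $\rho$ have
the same image in $(G/N)*F(Y)$, and the normal closure of all the $\hat\rho$ contains~$N$.
\end{definition}
This property passes to larger presentations: take $\hat\rho=\rho$ for the added
relators.

\begin{proposition}[Transfer]\label{prop:transfer}
Let $K$ be a two-complex, and let $N\trianglelefteq G=\pi_1K$ satisfy $H_2(K_N)=0$. Let
$Q_1\subsetneq\dots\subsetneq Q_n$ be presentations whose inclusions are zero on $\pi_2$.
Suppose that $Q_1$ has at least one generator and can kill $N$. Then there are
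two-complexes $K\subsetneq K_1\subsetneq\dots\subsetneq K_n$ whose inclusions are zero on
$\pi_2$. They are finite if $K$ and $Q_n$ are.
\end{proposition}
\begin{proof}
\emph{The complexes.} Write $Q_i=\pres{Y_i\mid R_i}$. Choose $\hat\rho$ for $\rho\in R_1$
as in the definition, and put $\hat\rho=\rho$ for the other relators. Form $K_i$ from $K$
by attaching a loop for each $y\in Y_i$ and a $2$-cell along a fixed edge loop
representing $\hat\rho$ for each $\rho\in R_i$. These complexes increase strictly. Since
$N$ dies in $K_i$,
\[
\pi_1K_i=(G/N)*\pi_1Q_i .
\]
Put $\Lambda_i=\Z[\pi_1K_i]$. By~\eqref{eq:induced}, $H_2(K;\Lambda_i)=0$. The map
$\pi_2(K)\to\pi_2(K_1)$ factors through $H_2(K;\Lambda_1)$, so it is zero.

\emph{The other inclusions.} By the exact sequence of the pair, $\pi_2(K_i)$ embeds in
$H_2(K_i,K;\Lambda_i)$. The latter is the kernel of the relative boundary map
$\Lambda_i^{(R_i)}\to\Lambda_i^{(Y_i)}$, whose matrix consists of the Fox derivatives
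$\partial\hat\rho/\partial y$ \cite{Fox}. Here
$\partial/\partial y\colon G*F(Y_i)\to\Lambda_i$ is the derivation equal to $1$ on $y$
and to $0$ on $G$ and on the other generators. It factors through $(G/N)*F(Y_i)$, because
the same rule defines a derivation on that group. Hence
$\partial\hat\rho/\partial y=\partial\rho/\partial y$, and the kernel equals
$H_2(Q_i;\Lambda_i)$. By~\eqref{eq:induced} we obtain embeddings
\[
\pi_2(K_i)\hookrightarrow\Lambda_i\otimes_{\Z[\pi_1Q_i]}\pi_2(Q_i).
\]
They record the coefficients of the cells in $R_i$, so they commute with the maps from
stage $i$ to stage $i+1$. On the right these maps are zero, hence also on the left.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$, given Propositions~\ref{prop:chain}
and~\ref{prop:kill}]
Let $K_N$ be acyclic, so that $N$ is perfect, and fix $n$.
Proposition~\ref{prop:kill} provides a presentation $T^n(P)$ that can kill $N$.
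Proposition~\ref{prop:chain} places it in the first term of a chain
$Q_1\subsetneq\dots\subsetneq Q_n$, to which Proposition~\ref{prop:transfer} applies. If
$K$ is finite and $G/N$ is finitely presented, then $N$ is the normal closure in $G$ of a
finite set. In that case $P$, the $Q_i$ and the $K_i$ can all be taken finite.
\end{proof}

\section{The chain of presentations}\label{sec:chain}

\subsection{The operations \texorpdfstring{$T$ and $\Tp$}{T and T+}}
A \emph{commutation presentation} is a presentation $P=\pres{Z\mid R}$ in which every
relator is given in the form $r=[z_r,w_r]$, where $z_r\in Z$ and $w_r$ is any word in
$Z^{\pm1}$, possibly empty. The pair $(z_r,w_r)$ is part of the data.

The presentation $T(P)$ has generators $a_z,b_z$ for $z\in Z$ and $p_r,q_r$ for $r\in R$.
In it, each letter $z\in Z$ is read as an abbreviation for $[a_z,b_z]$. For each $r\in R$
it has the four relators
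\begin{equation}\label{eq:T}
[p_r,h_r],\quad[q_r,h_r],\quad[a_{z_r},w_rh_r],\quad[b_{z_r},w_rh_r],
\qquad\text{where }h_r=[p_r,q_r]z_r .
\end{equation}
The presentation $\Tp(P)$ is $T(P)$ with the additional relators $[a_z,b_z]$, for
$z\in Z$. Both are again commutation presentations. The operations $T$ and $\Tp$ preserve
finiteness, strict inclusions and directed unions.

\begin{proposition}\label{prop:chain}
Let $P$ be a commutation presentation with at least one generator, let $n\ge1$, and put
$Q_i=T^{n-i}\bigl((\Tp)^i(P)\bigr)$. Then
\[
T^n(P)=Q_0\subsetneq Q_1\subsetneq\dots\subsetneq Q_n,
\]
and $Q_i\subset Q_{i+1}$ is zero on $\pi_2$ for $1\le i<n$.
\end{proposition}
The proof uses one lemma about each operation.

\begin{lemma}\label{lem:T}
For finite commutation presentations $P$ there are generating maps
$\eta_P\colon P\to T(P)$, sending each $z$ to $[a_z,b_z]$, such that $\eta_{P'}$ extends
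$\eta_P$ whenever $P\subset P'$. Consequently, if $P\subset P'$ is zero on $\pi_2$, then
so is $T(P)\subset T(P')$.
\end{lemma}
\begin{proof}
We construct generating maps $P\to X\to X'\to T(P)$.

\emph{Step 1: adjoining $p_r,q_r$.} For each $r$ in turn, glue on the complex
\[
\pres{z_r,p_r,q_r\mid[p_r,h_r],\ [q_r,h_r]}
\]
along the circle $z_r$. Since $p_r,q_r,h_r$ is a basis of $F(z_r,p_r,q_r)$, this complex
is homotopy equivalent to $(S^1\vee S^1)\times S^1$, so its $\pi_2$ vanishes. The loop
$z_r$ has infinite order on both sides, because all relators are commutators. By
Lemma~\ref{lem:glue}, the inclusion of $P$ in the resulting complex $X$ is generating.

\emph{Step 2: moving the old relators.} For each $r$ introduce a generator $c_r$ with the
defining relator $c_r^{-1}w_rh_r$. The two relators of Step~1 make $h_r$ commute with
$z_r$. So the loops $[z_r,w_r]$ and $[z_r,c_r]$ are homotopic across these three cells,
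and we get a homotopy equivalence from $X$ to
\[
X'=\pres{Z,\ p_r,q_r,c_r\mid[z_r,c_r],\ \ c_r^{-1}w_rh_r,\ \ [p_r,h_r],\ \ [q_r,h_r]
\quad(r\in R)}.
\]

\emph{Step 3: making $z$ a commutator.} For $z\in Z$ let $V_z$ be the wedge of the circles
$c_r$ with $z_r=z$; it is a point if there are none. These circles, the circle $z$ and the
corresponding cells $[z,c_r]$ form a subcomplex $A_z=S^1\times V_z$ of $X'$.

We claim that $\pi_1A_z\to\pi_1X'$ is injective. Killing all of $Z$ maps $\pi_1X'$ onto
the free product, over $r\in R$, of the Heisenberg groups
\[
\pres{p_r,q_r\mid[p_r,[p_r,q_r]],\ [q_r,[p_r,q_r]]}.
\]
The $c_r$ go to the elements $[p_r,q_r]$. These have infinite order and lie in distinct
free factors, so they freely generate a free group. Hence the kernel of
$\pi_1A_z\to\pi_1X'$ lies in $\pres z$. But $z$ has infinite order in
$H_1(X')\cong H_1(X)$, which proves the claim.

Now let $B_z=(S^1\vee S^1)\times V_z$, with the two new circles named $a_z,b_z$. Let
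$f_z\colon A_z\to B_z$ be the product of the loop $[a_z,b_z]$ with the identity of $V_z$.
Then $\pi_2(B_z)=0$ and $f_z$ is injective on $\pi_1$. Glue on $B_z$ along $f_z$, for each
$z$ in turn. Distinct $A_z$ meet only in the vertex, so those not yet used remain
subcomplexes, and by Lemma~\ref{lem:glue} they remain $\pi_1$-injective. By the same
lemma each gluing is a generating map.

On the presentation, these gluings replace each generator $z$ by $a_z,b_z$, replace each
relator $[z,c_r]$ by $[a_z,c_r]$ and $[b_z,c_r]$, and substitute $[a_z,b_z]$ for $z$ in
all other relators. Eliminating the generators $c_r=w_rh_r$ now gives exactly $T(P)$.

\emph{Naturality.} Let $\eta_P$ be the composite. The gluing maps are compatible with
subpresentations. The homotopies in Step~2 and in the elimination of $c_r$ can be fixed
once for each relator $r$, using only the cells indexed by $r$ and the edges occurring in
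them. Then $\eta_{P'}$ extends $\eta_P$. Finally, if $P\subset P'$ is zero on $\pi_2$, so
is the composite $P\to T(P)\subset T(P')$. As $\eta_P$ is generating, so is
$T(P)\subset T(P')$ zero on $\pi_2$.
\end{proof}

\begin{lemma}\label{lem:Tplus}
Let $P$ be a finite commutation presentation. Then $\Tp(P)$ is Cockcroft. If $P$ is itself
Cockcroft, then $T(P)\subset\Tp(P)$ is zero on $\pi_2$.
\end{lemma}
\begin{proof}
The cells $[a_z,b_z]$ allow us to delete all letters of $Z$ from the
relators~\eqref{eq:T}. So $\Tp(P)$ is homotopy equivalent to the presentation with the
same generators and the relators
\[
[a_z,b_z]\quad(z\in Z),\qquad
[x,[p_r,q_r]]\quad\bigl(r\in R,\ x\in\{a_{z_r},b_{z_r},p_r,q_r\}\bigr).
\]
We apply Lemma~\ref{lem:cockcroft}(b), with homomorphisms to the group of upper
unitriangular $4\times4$ integer matrices. Its elementary matrices satisfy
$[e_{ij},e_{jk}]=e_{ik}$, all other pairs of them commute, and $e_{14}$ is central of
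infinite order. In each row of the table, the generators not listed are sent to~$1$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|c}
\text{relator}&\text{homomorphism}&\text{image of }[p_r,q_r]\\ \hline
{[a_z,b_z]}&a_z\mapsto e_{12},\ b_z\mapsto e_{24}&1\\
{[x,[p_r,q_r]]},\ x\in\{a_{z_r},b_{z_r}\}
 &x\mapsto e_{12},\ p_r\mapsto e_{23},\ q_r\mapsto e_{34}&e_{24}\\
{[p_r,[p_r,q_r]]}&p_r\mapsto e_{12}e_{23},\ q_r\mapsto e_{34}&e_{14}e_{24}\\
{[q_r,[p_r,q_r]]}&q_r\mapsto e_{12}e_{23},\ p_r\mapsto e_{34}&(e_{14}e_{24})^{-1}
\end{array}
\]
We have $[e_{12},e_{24}]=e_{14}$, while $e_{23}$ and $e_{34}$ commute with $e_{24}$. So in
each row the chosen relator goes to $e_{14}^{\pm1}$ and every other relator goes to $1$.
Thus $\Tp(P)$ is Cockcroft.

The composite of $\eta_P$ with $T(P)\subset\Tp(P)$ is trivial on $\pi_1$, since it sends
each generator to a relator. If $P$ is Cockcroft, the composite is zero on $\pi_2$ by
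Lemma~\ref{lem:cockcroft}(a). The second assertion follows because $\eta_P$ is generating.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:chain}}
Put $P_i=(\Tp)^i(P)$. The inclusion $Q_i\subset Q_{i+1}$ is obtained by applying
$T^{n-i-1}$ to $T(P_i)\subsetneq\Tp(P_i)$, so it is strict. Let $1\le i<n$, and suppose
first that $P$ is finite. By Lemma~\ref{lem:Tplus}, $P_i=\Tp(P_{i-1})$ is Cockcroft and
$T(P_i)\subset\Tp(P_i)$ is zero on $\pi_2$. By Lemma~\ref{lem:T}, so is
$Q_i\subset Q_{i+1}$.

In general, a sphere in $Q_i$ has compact image. It therefore lies in the $i$-th term of
the chain built from some finite subpresentation of $P$, and it is null-homotopic in the
next term of that chain. \qed

\section{Construction of the perturbed relators}\label{sec:lifts}

\begin{proposition}\label{prop:kill}
Let $N$ be a perfect normal subgroup of a group $G$, and let $n\ge1$. There is a set $J$
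such that, for the commutation presentation
\[
P=\pres{z\mid[z,1]\ \ (\text{one copy for each }j\in J)},
\]
the presentation $T^n(P)$ can kill $N$. If $N$ is the normal closure in $G$ of a finite
set, then $J$ can be taken finite.
\end{proposition}

\subsection{Derived words on cosets}
The derived words are defined by $\delta_0(x_1)=x_1$ and
\[
\delta_{k+1}(x_1,\dots,x_{2^{k+1}})=
[\delta_k(x_1,\dots,x_{2^k}),\ \delta_k(x_{2^k+1},\dots,x_{2^{k+1}})].
\]
The values of $\delta_k$ in a group generate its $k$-th derived subgroup. For subsets $A_i$
of a group, $\delta_k(A_1,\dots,A_{2^k})$ denotes the \emph{set} of values of $\delta_k$
with $x_i\in A_i$.

\begin{lemma}\label{lem:cosets}
Let $M$ be a perfect normal subgroup of a group $\Gamma$, and let
$y_1,\dots,y_{2^n}\in\Gamma$. Then the subgroup generated by
$\delta_n(y_1M,\dots,y_{2^n}M)$ contains $M$.
\end{lemma}
\begin{proof}
Call $A\subset\Gamma$ \emph{invariant} if $uA=Au$ for all $u\in M$. For such $A$ put
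\[
A'=M\cap AA^{-1}=M\cap A^{-1}A\ \subset\ \pres A .
\]
Every coset $yM$ is invariant, and $(yM)'=M$. If $A$ and $B$ are invariant, so is
$\delta_1(A,B)$. Given $u\in A'$ and $b\in B$, choose $a\in A$ with $ua\in A$. The identities
\[
[ua,b]=u[a,b]u^{-1}\cdot[u,b],\qquad[b,ua]=[b,u]\cdot u[b,a]u^{-1}
\]
show that $\delta_1(A',B)\subset\delta_1(A,B)'$ and $\delta_1(B,A')\subset\delta_1(B,A)'$.
By induction on $n$ it follows that, for invariant sets $A_1,\dots,A_{2^n}$ and any $i$,
\[
\delta_n(A_1,\dots,A_i',\dots,A_{2^n})\ \subset\ \delta_n(A_1,\dots,A_i,\dots,A_{2^n})' .
\]
So replacing the cosets $y_iM$ by $M$, one at a time, never enlarges the subgroup generated
by the values. At the end this subgroup is the $n$-th derived subgroup of $M$, which is $M$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:kill}}
\emph{The choice of $J$.} Let $y_1,\dots,y_{2^n}$ be the generators of
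$T^n(\pres{z\mid\ })$, ordered so that $z$ abbreviates $\delta_n(y_1,\dots,y_{2^n})$. Let
$M_0$ be the normal closure of $N$ in $G*F(y_1,\dots,y_{2^n})$. It is generated by perfect
subgroups, so it is perfect. Consider the commutators
\[
[s,v],\qquad s\in\delta_n(y_1M_0,\dots,y_{2^n}M_0),\quad v\in N .
\]
By Lemma~\ref{lem:cosets}, these elements $s$ generate a subgroup containing $N$. Killing the
commutators therefore makes the image of $N$ abelian, hence trivial. Choose among them a
family $[s_j,v_j]$, $j\in J$, whose normal closure contains $N$. If $N$ is the normal closure
of a finite set, finitely many suffice. This defines $P$.

\emph{Lifts.} Let $Y$ be the set of generators of $T^n(P)$, which contains the $y_i$. Let
$M\supset M_0$ be the normal closure of $N$ in $G*F(Y)$. For $0\le k\le n$, each generator $x$
of $T^k(P)$ abbreviates a word $\delta_{n-k}(x_1,x_2,\dots)$ with all $x_i\in Y$. In this way
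we regard words in the generators of $T^k(P)$ as elements of $F(Y)$. Put
$S(x)=\delta_{n-k}(x_1M,x_2M,\dots)$. Then
\[
x\in S(x)\subset xM,\qquad\text{and}\qquad
S(x)=\delta_1\bigl(S(a_x),S(b_x)\bigr)\quad\text{if }k<n .
\]
By a \emph{lift} of a relator $[x,w]$ of $T^k(P)$ we mean a commutator $[s,v]$ with
$s\in S(x)$ and $v\in wM$. It is congruent to $[x,w]$ modulo $M$.

We show by induction on $k\le n$ that one can choose one lift of each relator of $T^k(P)$ so
that the normal closure of the lifts contains $N$. For $k=0$ take the $[s_j,v_j]$. Let $k<n$,
and let $[s,v]$ be the chosen lift of a relator $r=[x,w]$ of $T^k(P)$. Write
$s=[\alpha,\beta]$ with $\alpha\in S(a_x)$ and $\beta\in S(b_x)$, and put
$h=[p_r,q_r]s\in h_rM$. Then
\[
[p_r,h],\qquad[q_r,h],\qquad[\alpha,vh],\qquad[\beta,vh]
\]
are lifts of the four relators~\eqref{eq:T} that replace $r$. By~\eqref{eq:key}, their normal
closure contains $[s,v]$. This completes the induction.

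The case $k=n$ says that $T^n(P)$ can kill $N$. Proposition~\ref{prop:kill} follows, and with
it Theorem~A. \qed

\begin{thebibliography}{99}
\bibitem{Adams} J.~F. Adams, \emph{A new proof of a theorem of W.~H. Cockcroft},
J. London Math. Soc. \textbf{30} (1955), 482--488.

\bibitem{BM} L.~Bartholdi and R.~Mikhailov, \emph{Finite chains of two-complexes and acyclic
covers}, arXiv:2610.10074 (2026).

\bibitem{BrownHuebschmann} R.~Brown and J.~Huebschmann, \emph{Identities among relations},
in: Low-dimensional topology (Bangor, 1979), London Math. Soc. Lecture Note Ser. 48,
Cambridge Univ. Press, 1982, 153--202.

\bibitem{DMS} E.~Detomi, M.~Morigi and P.~Shumyatsky, \emph{On profinite groups with
commutators covered by countably many cosets}, J. Algebra \textbf{508} (2018), 431--444.

\bibitem{Fox} R.~H. Fox, \emph{Free differential calculus. I}, Ann. of Math. (2)
\textbf{57} (1953), 547--560.

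\bibitem{Hatcher} A.~Hatcher, \emph{Algebraic topology}, Cambridge Univ. Press, 2002.

\bibitem{Ivanov} S.~V. Ivanov, \emph{Three-manifold groups, perfect kernels and Whitehead's
asphericity question}, arXiv:2612.00596 (2026).

\bibitem{LyndonSchupp} R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial group theory},
Springer, 1977.

\bibitem{Mikhailov} R.~Mikhailov, \emph{Two results on asphericity}, arXiv:2608.20270 (2026).

\bibitem{ScottWall} P.~Scott and C.~T.~C. Wall, \emph{Topological methods in group theory},
in: Homological group theory (Durham, 1977), London Math. Soc. Lecture Note Ser. 36,
Cambridge Univ. Press, 1979, 137--203.

\bibitem{Strebel} R.~Strebel, \emph{Homological methods applied to the derived series of
groups}, Comment. Math. Helv. \textbf{49} (1974), 302--332.

\bibitem{Whitehead} J.~H.~C. Whitehead, \emph{On adding relations to homotopy groups},
Ann. of Math. (2) \textbf{42} (1941), 409--428.
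\end{thebibliography}

\end{document}
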